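\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Lefschetz Hyperplane Theorem for non-Archimedean Theta Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
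Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$ over an algebraically closed non-Archimedean field, whose residue characteristic is zero or exceeds a bound depending only on $g$. We determine the homotopy type of the pair of Berkovich spaces $(A^{an},\Theta^{an})$. The inclusion is a homotopy equivalence unless $A$ is totally degenerate, in which case it attaches a single $g$-cell. In particular the pair is $(g-1)$-connected, as Shen proved for Jacobians. We also show that every abelian variety of dimension at least three has a smooth ample divisor for which this connectivity fails. The main new ingredient is that all initial forms of a Riemann theta function in residue characteristic zero define divisorial log terminal pairs.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend Shen's Lefschetz hyperplane theorem \cite{She16} from theta divisors of Jacobians to those of arbitrary principally polarized abelian varieties. Throughout, $K$ is an algebraically closed field that is complete for a non-trivial non-Archimedean norm, $R$ is its valuation ring and $k$ is its residue field. If $A$ is an abelian variety of dimension $g$ over $K$, then $A^{an}$ is homotopy equivalent to $(S^1)^b$, where $b\leq g$ is the toric rank of $A$. We write $(S^1)^g_{g-1}$ for the $(g-1)$-skeleton of the standard cell structure on $(S^1)^g$. Two pairs of spaces are \textbf{equivalent} if they are joined by a chain of maps of pairs, each a homotopy equivalence on both members.

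\begin{maintheorem}[Lefschetz for analytic theta divisors]\label{main}
For each $g\geq 1$ there is an integer $p_0(g)$ with the following property. Suppose that the characteristic of $k$ is zero or greater than $p_0(g)$. Let $(A,\Theta)$ be a principally polarized abelian variety over $K$ of dimension $g$ and toric rank $b$.
\begin{enumerate}
\item If $b<g$, the inclusion $\Theta^{an}\hookrightarrow A^{an}$ is a homotopy equivalence.
\item If $b=g$, the pair $(A^{an},\Theta^{an})$ is equivalent to $\big((S^1)^g,(S^1)^g_{g-1}\big)$.
\end{enumerate}
In both cases $\pi_i(A^{an},\Theta^{an})=0$ for $i\leq g-1$.
\end{maintheorem}

\noindent The divisor $\Theta$ may be singular or reducible, and there is no condition on the reduction of $A$. The range is optimal, since $H_g(A^{an},\Theta^{an};\Z)=\Z$ in case (2).

Analytifications of ample divisors satisfy a Lefschetz theorem for rational cohomology. Payne showed that the integral and homotopical versions fail in general, and suggested that they might hold for the theta divisor of a Jacobian \cite{Pay15}. Shen confirmed this by proving that $(J^{an},W_d^{an})$ is $d$-connected for every Jacobian $J$ and $1\leq d\leq g-1$ \cite[Theorem 1]{She16}. That proof uses the map from a symmetric product of the curve onto $W_d$. Theorem \ref{main} generalizes the case $d=g-1$. For $g\geq 4$ a general principally polarized abelian variety is not a Jacobian, and to our knowledge the integral statement was not known in this generality.

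It is natural to hope for the same connectivity for every ample divisor on an abelian variety. This is false, in every characteristic and for every abelian variety of dimension at least three.

\begin{maintheorem}\label{counter}
Let $L$ be an ample line bundle on an abelian variety $A$ of dimension $g\geq 3$ over $K$. There is a smooth very ample divisor $D$, defined by a section of a power of $L$, such that $(A^{an},D^{an})$ is not $2$-connected.
\end{maintheorem}

\subsection{Tropicalization}
The space $A^{an}$ retracts onto a real torus $\Sigma$, and the image of $\Theta^{an}$ is a polyhedral subset $\Theta^{trop}\subset\Sigma$. The pair $(\Sigma,\Theta^{trop})$ is easy to describe, so the work lies in the following comparison. For Jacobians it was asked about in \cite{Pay15} and proved in \cite[Theorem 2]{She16}.

\begin{maintheorem}\label{tropical}
If $k$ has characteristic zero, then $\Theta^{an}\to\Theta^{trop}$ is a homotopy equivalence for every principally polarized abelian variety $(A,\Theta)$ over $K$.
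\end{maintheorem}

\noindent As in \cite{She16}, we study the fibers of a map. Here each fiber is the generic fiber of a formal hypersurface, whose special fiber is cut out on a semi-abelian variety by an initial form of the theta function. We show that this special fiber is \textbf{simplicial}: it forms a divisorial log terminal (dlt) pair with the ambient variety, and all intersections of its components are non-empty and irreducible.

On an abelian variety this is the theorem of Ein and Lazarsfeld \cite{EL97}. On a torus it is a statement about Laurent polynomials supported on a Delaunay cell, which we prove by constructing a Frobenius splitting. When the cell is a cube, it follows from the theorem of Bath, Musta\c{t}\u{a} and Walther on square-free polynomials \cite{BMW24}, which was reproved by Frobenius methods in \cite{CDNS25}. Log canonicity of degenerate theta divisors was studied by Tenini \cite{Ten14}. We need the finer dlt property.

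\subsection{Hypersurfaces with simplicial reduction}
The topology of the fibers is controlled by the next result.

\begin{maintheorem}\label{local}
Suppose that $k$ has characteristic zero. Let $\mathfrak X$ be a smooth connected affine formal $R$-scheme, and let $f\in\OO(\mathfrak X)$ be a function whose reduction defines a non-zero simplicial divisor on $\mathfrak X_k$. Then $\{x\in\mathfrak X_\eta:|f(x)|\leq\epsilon\}$ is contractible for every $\epsilon\in|K^*|$ with $\epsilon<1$.
\end{maintheorem}

\noindent The proof rests on the work of de Fernex, Koll\'ar and Xu on dual complexes \cite{dFKX17}, which was first applied to Berkovich spaces in \cite{BF19,NX16}. It is carried out over the field of Puiseux series. A transfer principle of Ax--Kochen type, derived from semistable reduction in families, moves the result to other fields. The same principle produces the bound $p_0(g)$.

\begin{remark}
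We have not been able to remove the hypothesis on the residue characteristic from Theorem \ref{main}, and the proof gives no explicit value of $p_0(g)$. We know of no counterexample, and for Jacobians no hypothesis is needed \cite{She16}. The main obstacle is that the results of \cite{dFKX17} depend on the minimal model program. An analog of the Ein--Lazarsfeld theorem in characteristic $p$ is proved in \cite{HP20} for abelian varieties without supersingular factors.
\end{remark}

\noindent In \S\ref{sec theta} we review uniformization and describe the pair $(\Sigma,\Theta^{trop})$. In \S\ref{sec sing} we prove that initial forms are simplicial. The topological tools and the transfer principle are in \S\ref{sec transfer}, and Theorem \ref{local} is proved in \S\ref{sec local}. The remaining theorems are deduced in \S\ref{sec final}.

\section{Abelian Varieties and their Theta Functions}\label{sec theta}

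We recall the uniformization of $A$ from \cite{BL91} and \cite[\S 6.5]{Ber90}. There are an abelian scheme $\mathcal B$ over $R$, a split torus $T$ with character lattice $M\cong\Z^b$, and an extension
\[1\longrightarrow T\longrightarrow\mathcal G\stackrel{\pi}{\longrightarrow}\mathcal B\longrightarrow 0,\qquad \pi_*\OO_{\mathcal G}=\bigoplus_{u\in M}\mathcal P_u,\]
where the line bundles $\mathcal P_u$ are algebraically trivial. Let $\mathfrak G$ be the formal completion of $\mathcal G$, and put $N_\R=\Hom(M,\R)$. The map $-\log|\cdot|$ on $T(K)$ extends to a map $\trop:\mathcal G_K^{an}\to N_\R$, whose fiber over $0$ is $\mathfrak G_\eta$. There is a subgroup $\Lambda\subset\mathcal G(K)$, mapped isomorphically onto a full lattice in $N_\R$, such that $A^{an}=\mathcal G_K^{an}/\Lambda$. The induced map
\[\tau:A^{an}\longrightarrow\Sigma:=N_\R/\trop(\Lambda)\]
is a homotopy equivalence.

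\begin{theorem}[{\cite{BL91}, \cite[\S\S 3--4]{FRSS18}}]\label{fourier}
There is a line bundle $\mathcal L$ on $\mathcal B$, defining a principal polarization, such that the preimage of $\Theta^{an}$ in $\mathcal G_K^{an}$ is the zero locus of an analytic section
\[\theta=\sum_{u\in M}a_u,\qquad 0\neq a_u\in H^0(\mathcal B_K,\mathcal L\otimes\mathcal P_u),\]
of $\pi^*\mathcal L$. For the norms given by the integral models, $Q(u)=-\log\|a_u\|$ is a quadratic polynomial in $u$ with positive definite quadratic part. The group $\Lambda$ permutes simply transitively the maximal domains of linearity of
\[\theta^{trop}(\omega)=\min_{u\in M}\big(Q(u)+\langle u,\omega\rangle\big).\]
\end{theorem}

\subsection{Initial forms}
A non-empty subset $S$ of a lattice $M$ is \textbf{Delaunay} if, for some inner product on $M_\R$ and some $c\in M_\R$, every point of $S$ is a nearest lattice point to $c$. This property passes to non-empty subsets, to translates, and to sublattices containing $S$. Completing the square shows that the set $S_\omega$ of all $u$ attaining the minimum in $\theta^{trop}(\omega)$ is Delaunay.

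\begin{lemma}\label{fiber}
Suppose that $|K^*|=\R_{>0}$, and let $\omega\in N_\R$. The fiber of $\Theta^{an}\to\Sigma$ over the class of $\omega$ is homeomorphic to the zero locus in $\mathfrak G_\eta$ of a section of $\pi^*\mathcal L$ over $\mathfrak G$ with reduction
\[\sum_{u\in S_\omega}\tilde a_u,\qquad 0\neq\tilde a_u\in H^0(\mathcal B_k,\mathcal L\otimes\mathcal P_u).\]
\end{lemma}

\begin{proof}
Choose $e\in T(K)$ with $\trop(e)=\omega$. Translation by $e$ identifies $\mathfrak G_\eta$ with $\trop^{-1}(\omega)$, and it replaces $a_u$ by $u(e)a_u$, which has norm $\exp(-Q(u)-\langle u,\omega\rangle)$. Divide by a scalar whose norm is the largest of these numbers.
\end{proof}

\subsection{Lefschetz for $\Theta^{trop}$}
Set $\Theta^{trop}=\tau(\Theta^{an})$. This set does not change when $K$ is extended, so Lemma \ref{fiber} computes it. The zero locus in the lemma is flat over $R$, so its generic fiber is empty exactly when its special fiber is. That happens only when $\mathcal B=0$ and $S_\omega$ is a single point.

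Thus $\Theta^{trop}=\Sigma$ if $b<g$. If $b=g$, then $\Theta^{trop}$ is the image of the corner locus of $\theta^{trop}$, a translate of the tropical theta divisor of \cite{MZ08}. Its complement in $\Sigma$ is the interior of one convex polytope, so $\Theta^{trop}$ is a deformation retract of $\Sigma$ minus a point. The same is true of $(S^1)^g_{g-1}$ in $(S^1)^g$, and we obtain the following.

\begin{proposition}\label{trop lefschetz}
If $b<g$, then $\Theta^{trop}=\Sigma$. If $b=g$, then $(\Sigma,\Theta^{trop})$ is equivalent to $\big((S^1)^g,(S^1)^g_{g-1}\big)$.
\end{proposition}

\section{Singularities of Initial Forms}\label{sec sing}

In this section $k$ is any algebraically closed field of characteristic zero. For the notions of log canonical (lc), klt and dlt pairs, see \cite{Kol13}.

\begin{definition}
A reduced divisor $D$ on a smooth connected variety $X$ is \textbf{simplicial} if $(X,D)$ is dlt and every intersection of irreducible components of $D$ is non-empty and irreducible.
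\end{definition}

\noindent We use the following standard facts for $X$ smooth and $D$ reduced.
\begin{itemize}
\item If $(X,D)$ is dlt, its lc centers are the irreducible components of the intersections of components of $D$. They are normal, and the components of any one intersection are disjoint \cite[Theorem 4.16]{Kol13}.
\item The dlt property is preserved by smooth pullback and by external products.
\item If $D$ is prime, then $(X,D)$ is dlt if and only if $D$ is normal with rational singularities. In that case $D$ is klt.
\item If $H\subset X$ is a smooth divisor and $(H,D|_H)$ is lc, then $(X,D+H)$ is lc near $H$. This is inversion of adjunction \cite{Kaw07}.
\end{itemize}

\subsection{Delaunay polynomials}
We write $(\cdot,\cdot)$ for the inner product attached to a Delaunay set.

\begin{lemma}\label{delaunay}
Let $S\subset M$ be Delaunay.
\begin{enumerate}
\item Every lattice point of $\conv(S)$ is a vertex, and so lies in $S$.
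\item For all $u_0,u,u'\in S$ we have $(u-u_0,u'-u_0)\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ lies on a sphere with center $c$, and the points of $\conv(S)$ other than vertices lie strictly inside it. This gives (1). For (2), translate so that $u_0=0$. Then $|u|^2=2(u,c)$ and $|u'|^2=2(u',c)$. The inequality $|u+u'-c|\geq|c|$ becomes $|u+u'|^2\geq|u|^2+|u'|^2$.
\end{proof}

\begin{lemma}\label{irreducible}
Let $f\in k[M]$ be irreducible, and suppose that its support $S$ is Delaunay and spans $M_\R$ affinely. Then the hypersurface $D=\{f=0\}$ in $\Spec k[M]$ is normal with rational singularities.
\end{lemma}

\begin{proof}
Multiplying by a unit, we may assume that $0\in S$ and that $f$ has constant term $1$. Put $\delta=\conv(S)$. For $m\in S$ let $C_m$ be the cone generated by $S-m$. The cone $C=C_0$ is strictly convex and has full dimension.

For $e\in\Hom(M,\Z)$, let $\partial_e$ be the derivation $x^u\mapsto\langle u,e\rangle x^u$. If $e\neq0$, then $f$ does not divide $\partial_ef$. Indeed, a quotient would be constant by comparison of Newton polytopes, and then zero by comparison of constant terms, so $e$ would vanish on $S$. Fix $h=\partial_ef$ for some $e\neq 0$, and expand
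\[h/f=\sum_{w\in C\cap M}\gamma_wx^w.\]

We claim that there is a $w$ such that $\gamma_w\neq0$ and $w-S$ lies in the interior of $C$. If not, every exponent of $h/f$ is within a bounded distance of a facet of $C$. The exponents then lie on finitely many hyperplanes $\langle w,e_j\rangle=c_j$, $1\leq j\leq n$, so the operator $\prod_j(\partial_{e_j}-c_j)$ annihilates $h/f$. But the result of applying this operator is congruent to
\[(-1)^n\,n!\;\frac{h\prod_j\partial_{e_j}f}{f^{n+1}}\]
modulo $f^{-n}k[M]$, and the prime $f$ divides no factor of the numerator. This proves the claim. Fix such a $w$.

Choose a finitely generated subring of $k$ containing $\gamma_w^{-1}$ and the coefficients of $f$, large enough that the resulting model of $D$ has integral fibers. Reduce modulo any maximal ideal, with residue field $\kappa$, and let $q$ be a large power of the characteristic of $\kappa$. We show that
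\begin{equation}\label{one term}
\text{the only term of $hf^{q-1}$ with exponent in $w+qM$ is $\gamma_wx^w$.}
\end{equation}
We have $hf^{q-1}=f^q\cdot(h/f)$, and the exponents of $f^q-1$ lie in $q(S\setminus\{0\})$. So for large $q$ the coefficient of $x^w$ is $\gamma_w$. Suppose that $x^{w+qm}$ occurs, with $m\neq 0$. Then $w+qm=u+(q-1)d$ for some $u\in S$ and $d\in\delta$. The lattice point $m$ is within $O(1/q)$ of $\delta$, so $m\in S$ for large $q$ by Lemma \ref{delaunay}(1). Hence
\[w-u=(q-1)(d-m)+(0-m)\in C_m.\]
By Lemma \ref{delaunay}(2), the linear form $(\cdot,m)$ is non-positive on $C_m$ and positive on the interior of $C$. This contradicts the choice of $w$, and \eqref{one term} follows.

Every $y\in\kappa[M]$ can be written uniquely as $\sum_vx^vy_v^q$, where $v$ runs over a set of representatives of $M/qM$ containing $w$. The map $y\mapsto(yf^{q-1})_w$ is $q^{-1}$-linear and preserves the ideal $(f)$. By \eqref{one term} it sends $h$ to a non-zero constant. Thus, for $R_\kappa=\kappa[M]/(f)$, the map $R_\kappa\to R_\kappa^{1/q}$ sending $1$ to $h^{1/q}$ splits. Since $h$ is a derivative of $f$, the ring $R_\kappa[1/h]$ is regular. These two facts imply that $R_\kappa$ is strongly $F$-regular \cite[Theorem 3.3]{HH89}, hence $F$-rational. As this holds for every maximal ideal, $D$ is normal with rational singularities by \cite[Theorem 4.3]{Smi97}.
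\end{proof}

\begin{proposition}\label{toric}
Let $f\in k[M]$ have Delaunay support. Then the divisor of $f$ on $T=\Spec k[M]$ is reduced and simplicial. The Newton polytopes of the irreducible factors of $f$ are mutually orthogonal.
\end{proposition}

\begin{proof}
Write $f=f_1\cdots f_r$ with $f_i$ irreducible, normalized so that $0$ is a vertex of the Newton polytope $\delta_i$ of $f_i$. The Newton polytope of $f$ is $\delta=\sum\delta_i$. By Lemma \ref{delaunay}(1), the support of $f$ is $\delta\cap M$. So every product of some of the $f_i$ has Delaunay support. For lattice points $u\in\delta_i$ and $u'\in\delta_j$ with $i\neq j$, the points $0,u,u',u+u'$ lie in $\delta$. Lemma \ref{delaunay}(2), applied at $0$ and at $u$, gives $(u,u')=0$. Thus the $\delta_i$ are orthogonal, and in particular $f$ has no repeated factor.

Let $M_i$ be the intersection of $M$ with the span of $\delta_i$. Let $D_i$ be the divisor of $f_i$ on $T_i=\Spec k[M_i]$. Each pair $(T_i,D_i)$ is dlt by Lemma \ref{irreducible}. The map $T\to\prod T_i$ is smooth and surjective, so the divisor of $f$ gives a dlt pair.

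It remains to prove that intersections of components are irreducible. Dropping some factors, it suffices to treat $Z=\{f_1=\dots=f_r=0\}$. We may replace $M$ by the saturation of $M'=\bigoplus M_i$. Then $Z$ is a torsor under the finite group $\Hom(M/M',k^*)$ over the normal variety $\prod D_i$, and we must show that it is connected.

If it is not, there are a prime $\ell$ and an element $m\in M\setminus M'$ with $\ell m=\sum m_i\in M'$, such that the cover $y^\ell=\prod x^{m_i}$ of $\prod D_i$ is trivial. Restricting to slices, the cover $y^\ell=x^{m_i}$ of $D_i$ is trivial for each $i$. Let $I$ be the set of $i$ with $m_i\notin\ell M_i$. It is not empty. For $i\in I$ put $M_i^+=M_i+\Z\, m_i/\ell$. In $k[M_i^+]$, the polynomial $f_i$ is a unit times a product of $\ell$ translates of one polynomial. Hence every vertex of $\delta_i$ lies in $\ell M_i^+$. Choose a vertex $u_i\neq0$. By Lemma \ref{delaunay}(1) we have $u_i/\ell\notin M_i$, so
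\[m_i/\ell\in j_iu_i/\ell+M_i\quad\text{for some } 0<j_i<\ell.\]
The point $\sum_{i\in I}j_iu_i/\ell$ is congruent to $m$ modulo $M'$, so it lies in $M$. It also lies in the relative interior of the box $\sum_{i\in I}[0,u_i]\subset\delta$. This contradicts Lemma \ref{delaunay}(1).
\end{proof}

\subsection{The semi-abelian case}
Let $L$ define a principal polarization on an abelian variety $B$ over $k$. Let $\pi:G\to B$ be an extension of $B$ by a torus, with $\pi_*\OO_G=\bigoplus_{u\in M}P_u$.

\begin{theorem}\label{semiabelian}
Let $S\subset M$ be Delaunay, and let $0\neq a_u\in H^0(B,L\otimes P_u)$ for $u\in S$. Then the divisor $D$ of the section $f=\sum_{u\in S}a_u$ of $\pi^*L$ is reduced and simplicial.
\end{theorem}

\begin{proof}
Write $B=\prod B_i$ as a product of principally polarized abelian varieties with irreducible theta divisors. The divisor of $a_u$ is $\Theta_u=\sum_i\pr_i^*\Theta_{i,u}$, where $\Theta_{i,u}$ is a theta divisor of $B_i$. By \cite[Theorem 1]{EL97}, each $\Theta_{i,u}$ is normal with rational singularities. Thus $(B,\Theta_u)$ is dlt, and its lc centers are the products whose $i$-th factor is $\Theta_{i,u}$ or $B_i$. Let $I$ be the set of $i$ for which $\Theta_{i,u}$ does not depend on $u$.

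\emph{Step 1. If $I=\emptyset$, then $(G,D)$ is dlt and its lc centers dominate $B$.}
Let $\mathfrak b\subset\OO_B$ be the sum of the ideals of the $\Theta_u$. The pair $(B,\mathfrak b)$ is lc. A divisor over $B$ with log discrepancy zero for this pair has log discrepancy zero for every $(B,\Theta_u)$. Its center $Z$ would satisfy $\pr_i(Z)\neq B_i$ for some $i$, and then $\Theta_{i,u}=\pr_i(Z)$ for all $u$. Since $I=\emptyset$, the pair $(B,\mathfrak b)$ is klt.

Let $\tilde B\to B$ be a log resolution of $\mathfrak b$, and let $\tilde\pi:\tilde G\to\tilde B$ be the pullback of $G$. The crepant pullback of $D$ to $\tilde G$ is $\tilde D+\tilde\pi^*\Delta$. Here $\Delta$ has simple normal crossing (snc) support and coefficients less than $1$, and $\tilde D$ is defined by $f$ divided by a local generator of $\mathfrak b\OO_{\tilde B}$. On every fiber of $\tilde\pi$, the divisor $\tilde D$ is defined by a non-zero Laurent polynomial supported in $S$. So it is lc on every fiber, by Proposition \ref{toric}. By repeated inversion of adjunction, $(\tilde G,\tilde D+\tilde\pi^*H)$ is lc for every reduced snc divisor $H$ on an open subset of $\tilde B$.

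Consider a divisor over $\tilde G$ whose center has non-dense image in $\tilde B$. Near a general point of this image, choose such an $H$ containing both the image and the support of $\Delta$. The divisor has non-negative log discrepancy for $\tilde D+\tilde\pi^*H$, hence positive log discrepancy for $\tilde D+\tilde\pi^*\Delta$.

The other divisors are divisors over the generic fiber of $\pi$. The geometric generic fiber is dlt by Proposition \ref{toric}. Its boundary components have distinct Newton polytopes, so they are defined over $k(B)$, and the generic fiber is dlt as well. This completes Step 1.

\emph{Step 2. The pair $(G,D)$ is dlt in general.}
After twisting $L$ we may assume that $0\in S$. Write $B=B_I\times B'$ with $B_I=\prod_{i\in I}B_i$, and let $\Theta_I\subset B_I$ be the common part of the $\Theta_u$. Let $M''\subset M$ be generated by $S$, and let $G\to G''$ be the corresponding smooth quotient. For $u\in M''$ the bundle $P_u$ is trivial on $B_I$. Hence $G''=B_I\times G'$ for a semi-abelian variety $G'$ over $B'$, and $(G,D)$ is the pullback of a product
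\[(B_I,\Theta_I)\times(G',D'),\]
where Step 1 applies to $(G',D')$. So $(G,D)$ is dlt.

\emph{Step 3. Intersections of components are non-empty and irreducible.}
Such an intersection has the form $Z=\pi^{-1}(V)\cap D_1\cap\dots\cap D_s$. Here $V$ is the product of $B'$ with an intersection of components of $\Theta_I$, so $V$ is irreducible, and the $D_j$ are components of the pullback of $D'$. By Steps 1 and 2, every irreducible component of $Z$ dominates $V$.

Let $F$ be the fiber of $\pi$ over the geometric generic point of $V$. On $F$, the pullback of $D'$ is defined by a Laurent polynomial with support $S$, so it is simplicial. Each $D_j$ maps onto a component of $B_I\times D'$, and therefore meets $F$ in a non-empty union of components of this simplicial divisor. It follows that $Z\cap F$ is non-empty and connected. The irreducible components of $Z$ are disjoint and all meet $F$, so there is exactly one.
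\end{proof}

\section{Homotopy Types in Families}\label{sec transfer}

We use the following form of the tameness theorem of Hrushovski and Loeser.

\begin{theorem}[{\cite[Theorems 11.1.1, 14.2.1 and 14.2.3]{HL16}}]\label{HL}
Let $Y\subset\mathbb P^n_K$ be a closed subscheme.
\begin{enumerate}
\item Every semialgebraic subset of $Y^{an}$ has the homotopy type of a finite complex.
\item For every complete extension $K'$ of $K$, the map $Y_{K'}^{an}\to Y^{an}$ is a homotopy equivalence.
\item Let $Z\subset Y$ be cut out by forms $h_j$ of degree $d$, and put $\psi=\max|h_j|/\max|x_i|^d$. Then $Z^{an}\hookrightarrow\{\psi\leq\epsilon\}$ is a homotopy equivalence for all small $\epsilon>0$.
\end{enumerate}
\end{theorem}

\noindent For (3), their deformation retraction of $Y^{an}$ can be chosen to preserve $\psi$. Its image is a compact real semialgebraic set on which $\psi$ is semialgebraic, and the zero set of such a function is a deformation retract of its small sublevel sets.

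\subsection{Maps with contractible fibers}
Call a compact Hausdorff space $F$ \textbf{\v Cech contractible} if it is non-empty and connected, every principal bundle on $F$ with discrete structure group is trivial, and every constant abelian sheaf on $F$ has no higher cohomology. The following is a version of the Vietoris--Begle theorem.

\begin{lemma}\label{vietoris}
All spaces below are compact Hausdorff.
\begin{enumerate}
\item A decreasing intersection of contractible spaces is \v Cech contractible.
\item If $F$ has a finite closed cover whose members and their intersections are all \v Cech contractible, then $F$ is \v Cech contractible.
\item If $\varphi:Y\to P$ has \v Cech contractible fibers, and $Y$ and $P$ have the homotopy type of CW-complexes, then $\varphi$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the homotopy invariance and continuity of \v Cech cohomology, including non-abelian $H^1$. For (2), induct on the number of members, using the Mayer--Vietoris sequence and gluing sections of principal bundles along connected overlaps.

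For (3), a principal bundle on $Y$ with discrete group is trivial on each fiber, hence over a neighborhood of each point of $P$. Since the fibers are connected, pullback is an equivalence between such bundles on $P$ and on $Y$. So $\varphi$ induces isomorphisms on $\pi_0$ and $\pi_1$. By proper base change, $R\varphi_*\varphi^*\mathcal F=\mathcal F$ for every local system $\mathcal F$ on $P$. So $\varphi$ induces isomorphisms on cohomology with all local coefficients, and Whitehead's theorem applies.
\end{proof}

\subsection{A transfer principle}
Let $\mathcal S$ be an affine scheme of finite type over $\Z$, and let $X\to\mathcal S$ be smooth and projective with geometrically connected fibers. Fix a morphism $\phi:X\to\mathbb P^n_\Z$ and an open subscheme $O\subset\mathbb P^n_\Z$. For $s\in\mathcal S(K)$, let $W_s\subset X_s^{an}$ be the set of points whose image under $\phi$ has reduction in $O$.

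\begin{proposition}\label{transfer}
There are an integer $n_0\geq1$, finitely many pairs of finite complexes $(\Delta_a,\Delta'_a)$, and first order formulas $\Phi_a$ in the language of valued fields, such that the following holds whenever $n_0$ is invertible in $k$. Every $s\in\mathcal S(K)$ satisfies some $\Phi_a$, and if $s$ satisfies $\Phi_a$, then $(X_s^{an},W_s)$ is equivalent to $(\Delta_a,\Delta_a')$.
\end{proposition}

\begin{proof}
By Noetherian induction we may assume that $\mathcal S$ is integral, and it suffices to treat the points of a dense open subset. If $\mathcal S$ has characteristic $p>0$, take $n_0=p$. Otherwise extend $X\to\mathcal S$ to a morphism $\overline X\to\overline{\mathcal S}$ of integral projective $\Z$-schemes such that $\phi$ extends to $\overline X$.

We apply semistable reduction in characteristic zero \cite{ALT18}. It gives a projective alteration $\mathcal S'\to\overline{\mathcal S}_{\mathbb Q}$ and a projective modification $Y$ of the main component of $\overline X\times_{\overline{\mathcal S}}\mathcal S'$ such that $Y\to\mathcal S'$ is semistable. This means that $Y$ and $\mathcal S'$ are smooth, and that the map is \'etale locally given by $t_i=\prod_jz_{ij}$, where the $t_i$ are coordinates on $\mathcal S'$ and the $z_{ij}$ are distinct coordinates on $Y$.

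Over the function field of $\mathcal S'$, Hironaka's theorem gives birational morphisms
\[Y_1\longrightarrow X_1\longrightarrow Y\longrightarrow X\]
such that $Y_1\to Y$ and $X_1\to X$ are composites of blow-ups with smooth centers. Spread $Y\to\mathcal S'$ out over some $\Z[1/n_0]$. Then shrink $\mathcal S$ so that the displayed diagram, with its smooth centers, spreads out over the whole preimage of $\mathcal S$ in $\mathcal S'$.

Let $s\in\mathcal S(K)$, and choose a lift $s'\in\mathcal S'(K)$. The fibers of the analytification of a smooth blow-up are projective spaces, hence contractible. By Lemma \ref{vietoris}(3), the maps $Y_1\to Y$ and $X_1\to X$ induce equivalences on the pairs formed by the analytic fibers over $s'$ and the preimages of $W_s$. So the map induced by $X_1\to Y$ has homotopy inverses on both sides, and $Y\to X$ induces an equivalence too.

By properness, $s'$ extends to an $R$-point of $\mathcal S'$. Let $\sigma\in\mathcal S'(k)$ be its reduction. The formal completion of $Y\times_{\mathcal S'}\Spec R$ is polystable. The preimage of $W_s$ is the generic fiber of the open formal subscheme defined by $U=\phi^{-1}(O)\subset Y$. By \cite[Theorems 5.2 and 5.4]{Ber99}, the generic fiber of a polystable formal scheme deformation retracts onto the realization of a finite polysimplicial set $\mathbf C$ attached to its special fiber, compatibly with open immersions. Therefore
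\[(X_s^{an},W_s)\quad\text{is equivalent to}\quad\big(|\mathbf C(Y_\sigma)|,\,|\mathbf C(U_\sigma)|\big).\]

The right side is built from the incidences among the strata of a strictly polystable \'etale cover of $Y_\sigma$ and of its self-product, together with the record of which strata meet $U$. Geometric irreducible components and their incidences spread out. So this pair is constant, say equal to $(\Delta_a,\Delta_a')$, on each piece $Z_a$ of a finite constructible partition of $\mathcal S'$. Let $\Phi_a$ say that $s$ has a lift whose reduction lies in $Z_a$.
\end{proof}

\noindent Let $\mathbb K$ be the completion of the field of complex Puiseux series. We will combine Proposition \ref{transfer} with Robinson's theorem \cite{Rob56}, which implies that the theory of algebraically closed non-trivially valued fields eliminates quantifiers. This has two consequences.
\begin{itemize}
\item A sentence with parameters in a trivially valued subfield common to $K$ and $\mathbb K$ holds in $K$ if and only if it holds in $\mathbb K$.
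\item A sentence without parameters that holds in $\mathbb K$ holds in every $K$ of sufficiently large residue characteristic.
\end{itemize}

\section{Hypersurfaces with Simplicial Reduction}\label{sec local}

\subsection{Dual complexes}
For a complex variety $Z$, let $Z^\beth$ be the compact Hausdorff space of points of its trivially valued analytification that have a center on $Z$ \cite{Thu07}. The construction is compatible with closed immersions, unions and intersections. If $Z$ is smooth and connected, then $Z^\beth$ is contractible \cite{Ber99,Thu07}. By Mayer--Vietoris, if $Z$ is an snc divisor, then $Z^\beth$ has the cohomology of the dual complex $\mathcal D(Z)$.

Suppose that $\rho:Y\to Z$ is proper and is an isomorphism outside a closed subset $E\subset Z$. Then it induces a homeomorphism between the complements of $\rho^{-1}(E)^\beth$ and $E^\beth$, so
\begin{equation}\label{excision}
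H^*(Z^\beth,E^\beth;\Z)\cong H^*(Y^\beth,\rho^{-1}(E)^\beth;\Z).
\end{equation}
We call a space \textbf{acyclic} if it has the integral cohomology of a point.

\begin{lemma}\label{acyclic}
If $D$ is a non-zero simplicial divisor on a smooth connected quasi-projective complex variety $X$, then $D^\beth$ is acyclic.
\end{lemma}

\begin{proof}
Let $\rho:Y\to X$ be a projective log resolution of $(X,D)$ that is an isomorphism outside $D$. Since $(X,D)$ is dlt, \cite[Theorem 3]{dFKX17} says that $\mathcal D(\rho^{-1}(D))$ is homotopy equivalent to the dual complex of $D$, which is a simplex. So $\rho^{-1}(D)^\beth$ is acyclic. Both $X^\beth$ and $Y^\beth$ are contractible, and \eqref{excision} gives the claim.
\end{proof}

\begin{proposition}\label{dual}
Let $X$ be a smooth connected affine complex variety. Let $f\in\OO(X)[t]$ be such that $f|_{t=0}$ defines a non-zero simplicial divisor $D\subset X$. For $m\geq1$, put
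\[\mathcal X=\{f=t^my\}\subset X\times\mathbb A^2_{t,y}.\]
Let $\rho:\mathcal Y\to\mathcal X$ be a projective resolution that is an isomorphism outside $t=0$, and whose fiber $\mathcal Y_0$ over $t=0$ is snc. Then $\mathcal D(\mathcal Y_0)$ is contractible.
\end{proposition}

\begin{proof}
Put $\mathcal V=X\times\mathbb A^2$ and $H=\{t=0\}\subset\mathcal V$. Then $E=\mathcal X\cap H=D\times\mathbb A^1$ is a simplicial divisor on $H$, and $\mathcal X\setminus E\cong X\times\mathbb G_m$ is smooth. In particular $\mathcal X$ is a prime divisor. By inversion of adjunction, $(\mathcal V,\mathcal X+H)$ is lc near $H$. So $(\mathcal V,\mathcal X)$ is lc and has no lc center inside $H$. Thus this pair is dlt, and $\mathcal X$ is klt.

By Lemma \ref{acyclic}, both $\mathcal X^\beth$ and $E^\beth$ are acyclic. Since $\mathcal Y^\beth$ is contractible, \eqref{excision} shows that $\mathcal Y_0^\beth$ is acyclic. Hence $\mathcal D(\mathcal Y_0)$ is acyclic.

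It remains to show that every covering space of $\mathcal D(\mathcal Y_0)$ is trivial. By gluing copies of the components of $\mathcal Y_0$, such a covering gives a covering of $\mathcal Y_0(\C)$ that is trivial on each irreducible component. It suffices to show that the latter covering is trivial.

A resolution of a klt analytic space induces an isomorphism on fundamental groups \cite[Theorem 1.1]{Tak03}. Applied to small contractible neighborhoods, this shows that the fibers of $\rho$ are simply connected. So the covering descends to $E(\C)$. Each component $E_i$ of $E$ is normal, and $\rho$ is an isomorphism over its generic point. Thus a component of $\mathcal Y_0$ maps onto $E_i$ with connected fibers, and the covering is trivial on $E_i$. The $E_i$ have a common point and connected pairwise intersections, so the covering is trivial on $E(\C)$.
\end{proof}

\begin{remark}
Once $\mathcal X$ is known to be klt, one can also conclude from a recent theorem of Burke \cite{Bur26}. It compares the generalized dual complex of any closed subset of a klt variety with that of its preimage in a resolution.
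\end{remark}

\subsection{Passage to an arbitrary field}

\begin{proof}[Proof of Theorem \ref{local}]
Choose a coefficient field $k\subset R$, and put $X=\mathfrak X_k$. A smooth affine formal $R$-scheme is determined up to isomorphism by its special fiber, so $\mathfrak X$ is the completion of $X\otimes_kR$. Write $\epsilon=|c|$. The domain $W=\{|f|\leq|c|\}$ depends only on $f$ modulo $c$. We may therefore assume that
\[f=f_0+c_1h_1+\dots+c_rh_r,\qquad f_0,h_j\in\OO(X),\quad |c_j|<1,\]
where $f_0$ defines a non-zero simplicial divisor.

First let $K=\mathbb K$, with coefficient field $\C$. After truncating the $c_j$ and replacing $t$ by a root, we have $f\in\OO(X)[t]$ and $\epsilon=|t|^m$. Then $W$ is the generic fiber of the completion of the variety $\mathcal X$ of Proposition \ref{dual}. After replacing $t$ by a further root, which preserves the form of $\mathcal X$, we can choose the resolution $\mathcal Y$ to be strictly semistable \cite{KKMS73}. By \cite[Theorems 5.2 and 5.4]{Ber99}, $W$ deformation retracts onto $\mathcal D(\mathcal Y_0)$, so it is contractible.

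Now let $K$ be arbitrary. By resolution of singularities, there is a smooth projective variety $\overline X\subset\mathbb P^n$ with $X=\overline X\cap\{x_0\neq0\}$. Represent $f_0$ and the $h_j$ by forms of one degree $d$, and let $F$ be the resulting form representing $f$. These data are defined over a countable algebraically closed subfield $k_0\subset k$, which we also embed in $\C$. Spread them out over a finitely generated subring $R_0\subset k_0$.

Apply Proposition \ref{transfer} to $\overline X$ over $\mathcal S=\Spec R_0[c_1,\dots,c_r,c^{\pm1}]$, where the $c_j$ and $c$ are now variables. Let $\phi$ be given by $F/c$ and the monomials of degree $d$, and let $O$ be the locus where the coordinate $x_0^d$ is non-zero. Then $W_s$ is the domain $W$. Consider the following sentence with parameters in $k_0$: whenever $|c_j|<1$ and $0<|c|<1$, the corresponding point satisfies some $\Phi_a$ for which $\Delta_a'$ is contractible. It holds in $\mathbb K$ by the previous case, so it holds in $K$.
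\end{proof}

\section{Non-Archimedean Lefschetz}\label{sec final}

\subsection{Tropicalizing the theta divisor}

\begin{proof}[Proof of Theorem \ref{tropical}]
By Theorem \ref{HL}(2) we may extend $K$, and so assume that $|K^*|=\R_{>0}$. By Theorem \ref{HL}(1) and Lemma \ref{vietoris}(3), it suffices to show that every fiber $F$ of $\Theta^{an}\to\Theta^{trop}$ is \v Cech contractible.

By Lemma \ref{fiber}, $F$ is the zero locus in $\mathfrak G_\eta$ of a section $f$. The reduction of $f$ defines a non-zero divisor $D$ on $\mathcal G_k$, which is simplicial by Theorem \ref{semiabelian}. Choose a point $z$ lying on all components of $D$. Cover $\mathcal B_k$ by finitely many affine open sets that contain $\pi(z)$ and trivialize $\mathcal L$. This is possible because $\mathcal B_k$ is projective.

Let $U$ be an intersection of some of these sets, and let $\mathfrak X\subset\mathfrak G$ be the affine open formal subscheme over $U$. Since $\mathfrak X_k$ contains $z$, the restriction of $D$ to $\mathfrak X_k$ is non-zero and simplicial. By Theorem \ref{local} and Lemma \ref{vietoris}(1), the space
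\[F\cap\mathfrak X_\eta=\bigcap_{0<\epsilon<1}\{x\in\mathfrak X_\eta:|f(x)|\leq\epsilon\}\]
is \v Cech contractible. Lemma \ref{vietoris}(2) now shows that $F$ is \v Cech contractible.
\end{proof}

\subsection{Proof of non-Archimedean Lefschetz}

\begin{proof}[Proof of Theorem \ref{main}]
If $k$ has characteristic zero, then $\tau:(A^{an},\Theta^{an})\to(\Sigma,\Theta^{trop})$ is a homotopy equivalence on both members by Theorem \ref{tropical}. The result follows from Proposition \ref{trop lefschetz}.

To treat positive residue characteristic, fix $g$. Call a pair \emph{standard} if it is equivalent either to $\big((S^1)^b,(S^1)^b\big)$ with $b<g$, or to $\big((S^1)^g,(S^1)^g_{g-1}\big)$. The toric rank of $A$ is the rank of $\pi_1(A^{an})$, so it suffices to show that $(A^{an},\Theta^{an})$ is standard.

The moduli stack of pairs $(A,\Theta)$ of dimension $g$ is of finite type over $\Z$. So there is a family of such pairs over an affine scheme $\mathcal S_0$ of finite type over $\Z$, whose geometric fibers include all pairs $(A,\Theta)$. We may assume that the family is embedded in $\mathbb P^n_{\mathcal S_0}$, with the theta divisor cut out by forms $h_j$ of degree $d$.

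Apply Proposition \ref{transfer} over $\mathcal S=\mathcal S_0\times\mathbb G_m$, with coordinate $c$ on $\mathbb G_m$. Let $\phi$ be given by the $h_j/c$ and the monomials of degree $d$, and let $O$ be the locus where some monomial coordinate is non-zero. Then
\[W_{(s,c)}=\big\{\max|h_j|\leq|c|\max|x_i|^d\big\}\subset A_s^{an}.\]
By Theorem \ref{HL}(3), the pair $(A_s^{an},W_{(s,c)})$ is equivalent to $(A_s^{an},\Theta_s^{an})$ when $|c|$ is small. Consider the following sentence.
\begin{quote}
For every point $s$ of $\mathcal S_0$ there is a $c_0\neq0$ such that, whenever $0<|c|\leq|c_0|$, the point $(s,c)$ satisfies some $\Phi_a$ for which $(\Delta_a,\Delta_a')$ is standard.
\end{quote}
It is first order, since there are finitely many $\Phi_a$, and it has no parameters. It holds in $\mathbb K$ by the case already proved. So it holds in every $K$ whose residue characteristic exceeds some bound $p_0(g)$, which we take to be at least $n_0$. For such $K$ the pair $(A_s^{an},W_{(s,c)})$ is standard for all small $|c|$. Hence $(A_s^{an},\Theta_s^{an})$ is standard.
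\end{proof}

\subsection{Other ample divisors}
Here there is no hypothesis on the characteristic of $k$. The idea is to make an \'etale cover of $A$ become a topological cover over the divisor.

\begin{proof}[Proof of Theorem \ref{counter}]
Choose a prime $\ell>g$ that is invertible in $K$. Finite topological covers of $A^{an}$ are finite \'etale, hence algebraic. So $H^1(A^{an},\Z/\ell)$ is a subgroup of $H^1_{\text{\'et}}(A,\Z/\ell)$. These groups have ranks $b\leq g$ and $2g$. Choose a torsor $\varphi:A'\to A$ under $\Gamma=\Z/\ell$ whose class is not in the subgroup.

Take $n\geq3$ so large that any $\ell$ distinct points impose independent conditions on the sections of $\varphi^*L^n$. Since $\ell>g$, a general section $\sigma$ does not vanish on any whole $\Gamma$-orbit. In other words, the sections $\gamma^*\sigma$ for $\gamma\in\Gamma$ have no common zero. Their product descends to a section $\sigma_0$ of $L^{n\ell}$.

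Let $Z\subset A'^{\,an}$ be the compact set of points fixed by $\Gamma$. If one of the $\gamma^*\sigma$ vanished at a point of $Z$, then all of them would. So $\sigma_0$ has no zero on $\varphi(Z)$, and the same is true of every nearby section. The bundle $L^{n\ell}$ is very ample, so by Bertini's theorem some nearby section defines a smooth divisor $D$. As $\Gamma$ has prime order, it acts freely on $\varphi^{-1}(D)^{an}$. Thus $\varphi$ restricts to a topological cover of $D^{an}$, and defines a class in $H^1(D^{an},\Z/\ell)$.

Suppose that this class is the restriction of a class in $H^1(A^{an},\Z/\ell)$. Subtracting the latter from the class of $\varphi$ gives a connected \'etale cover of $A$ of degree $\ell$ that splits over $D$. This is impossible, because the preimage of $D$ is ample and hence connected. So $H^1(A^{an},\Z/\ell)\to H^1(D^{an},\Z/\ell)$ is not surjective, and the pair is not $2$-connected.
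\end{proof}

\end{document}
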